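# Ring homomorphisms of Murray–von Neumann algebras: automatic continuity and similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(M)$ be the algebra of operators affiliated with a finite von Neumann algebra $M$. Nayak proved that a unital $*$-homomorphism $S(M)\to S(N)$ is continuous in measure if and only if it is normal. We treat arbitrary ring homomorphisms, with no assumption of linearity, surjectivity or compatibility with adjoints. Such a map is continuous if and only if it is continuous on the centre, if and only if it is similar to a normal real $*$-homomorphism. We determine exactly for which $M$ this is automatic. It is automatic for every $\mathrm{II}_1$ factor. A main step is that every group of invertible affiliated operators that is bounded in measure is similar to a group of unitaries.

## 1. Introduction

Throughout, $M$ and $N$ are finite von Neumann algebras. The Murray–von Neumann algebra $S(M)$ consists of the closed densely defined operators affiliated with $M$. It carries the measure topology, called the $\mathfrak m$-topology in [Na].

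A *ring homomorphism* is an additive, multiplicative map, not necessarily unital. A *real $*$-homomorphism* is a real-linear ring homomorphism that preserves adjoints. Two maps $\Phi,\pi$ into $S(N)$ are *similar* if $\pi=h\Phi(\cdot)h^{-1}$ for some invertible $h\in S(N)$.

### Previous results

- **Maps that preserve adjoints.** Nayak [Na, Theorems 4.9 and 4.24] proved that a unital $*$-homomorphism $M\to N$, or $S(M)\to S(N)$, is continuous in measure exactly when it is normal. Fang, Huang, Kudaybergenov and Xu [FHKX, §2] give a version for Jordan $*$-homomorphisms.
- **Bijective maps.** Ayupov and Kudaybergenov [AK] proved that a ring *isomorphism* $S(M)\to S(N)$, with $M,N$ of type $\mathrm{II}_1$, is continuous and similar to a real $*$-isomorphism. This settled the $\mathrm{II}_1$ case of a conjecture of Mori. See [Mo] for the infinite types.
- **Derivations.** Ber, Kudaybergenov and Sukochev [BKS] proved that every derivation of $S(M)$ *into itself* is inner when $M$ is of type $\mathrm{II}_1$. See [HKS] for additive derivations. Popa and Vaes [PV] proved that continuous derivations from a $\mathrm{II}_1$ factor into the bimodule $S(M\bar\otimes M^{\rm op})$ of $L^2$-cohomology are inner.
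- **Unitarization.** Vasilescu and Zsidó [VZ] proved that *norm-bounded* groups in a finite von Neumann algebra are similar to unitary groups. The later work [Mi, BR, Sa] also assumes norm bounds. So does the recent preprint [O] on Kadison's similarity problem.

### New results

Call a set $I$ *measure-free* if every finite countably additive measure on all subsets of $I$ that vanishes on points is zero. Countable sets are measure-free, and it is consistent with ZFC that all sets are [Je, Ch. 10]. Say that $M$ has *measure-free centre* if every orthogonal family of nonzero central projections has a measure-free index set. Factors and countably decomposable algebras have this property.

**Theorem A.** *Let $M$ be a finite von Neumann algebra.*

1. *For every finite $N$ and every ring homomorphism $\Phi:S(M)\to S(N)$, the following are equivalent:*
   - *(a) $\Phi$ is continuous;*
   - *(b) the restriction of $\Phi$ to the centre $Z(M)$ is continuous in measure;*
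   - *(c) $\Phi$ is similar to a normal real $*$-homomorphism.*
2. *If $M$ is of type $\mathrm{II}_1$, every such $\Phi$ is similar to a real $*$-homomorphism. If $M$ also has measure-free centre, then (a)–(c) always hold.*
3. *If $M$ has a nonzero type I summand, or its centre is not measure-free, then there is a discontinuous unital ring homomorphism $S(M)\to S(N)$ for some finite $N$.*

This removes the hypotheses on linearity and adjoints from Nayak's theorem, and removes bijectivity from the theorem of Ayupov and Kudaybergenov. It contains the latter for arbitrary centres, since a real $*$-isomorphism is an order isomorphism and hence normal.

Theorem A rests on the next two results.

**Theorem B.** *Let $G$ be a subgroup of the invertible group of $S(N)$ that is bounded in measure. Then there is a positive invertible $h\in S(N)$ such that $hGh^{-1}$ consists of unitaries of $N$.*

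No amenability, countability or integrability is assumed. The converse is clear, since any conjugate of a unitary group is bounded in measure.

**Theorem C.** *Let $A$ be a unital Banach algebra containing a sequence of mutually commuting unital copies of $M_2(\mathbb C)$. Then every ring homomorphism $A\to S(N)$ is continuous from the norm topology to the measure topology.*

By repeated halving, every von Neumann algebra of type $\mathrm{II}_1$ satisfies this hypothesis. In Section 7 we deduce that for *every* inclusion $M\subset N$ with $M$ of type $\mathrm{II}_1$, all additive derivations $M\to S(N)$ are inner. The case $N=M$ gives the theorem of [BKS].

### Sources of the methods

The proof of Theorem C combines a gliding hump with an approximate form of Flanders' argument on spaces of matrices of bounded rank [Fl].

For Theorem B we construct a median of a family of unbounded positive operators. Its defining equation is modelled on the Douady–Earle barycentre [DE] and Tyler's scatter estimator [Ty]. We then use Furstenberg's martingale argument for stationary measures [Fu]. A commutative precedent is the Moore–Schmidt theorem that tight cocycles are coboundaries [MS].

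## 2. Preliminaries

A basis of neighbourhoods of $0$ in $S(N)$ is given by the sets
$$\{x:\ \|xe\|\le\varepsilon \text{ for some projection } e\in N \text{ with } \tau(1-e)\le\delta\},$$
where $\varepsilon,\delta>0$ and $\tau$ is a finite normal trace. We use the following standard facts [Ne, FK, Na].

- $S(N)$ is a complete topological $*$-algebra with closed positive cone, and $S(M_n(N))=M_n(S(N))$.
- An increasing net that is bounded above converges in measure to its supremum.
- An element is invertible exactly when its kernel is zero. Inversion reverses the order on positive invertible elements.
- Every $x$ can be written as $w|x|$ with $w$ unitary, and as $ab^{-1}$ with $a,b\in N$ and $b\ge0$.

The square root is continuous on the positive cone [Ti].

The algebra $N$ is a product of algebras $N_\alpha$ with faithful normal tracial states, and $S(N)=\prod S(N_\alpha)$ with the product topology. Theorems B and C can therefore be proved one coordinate at a time. **For the rest of this section and in Sections 3–5, $\tau$ is a faithful normal tracial state on $N$.**

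Write $p^\perp=1-p$ and $\|x\|_2=\tau(x^*x)^{1/2}$. For $s\ge0$ put
$$d(x;s)=\tau\big(1_{(s,\infty)}(|x|)\big),\qquad \operatorname{rk}x=d(x;0).$$
Then $d(x^*;s)=d(x;s)$ and $\operatorname{rk}(axb)\le\operatorname{rk}x$. Also $d(x;s)\le d(y;s)$ when $0\le x\le y$, and
$$d(x+y;s+t)\le d(x;s)+d(y;t),\qquad d(xy;st)\le d(x;s)+d(y;t).\tag{2.1}$$
A sequence $x_n$ tends to $0$ in measure exactly when $d(x_n;s)\to0$ for all $s>0$. For norm-bounded sequences this is equivalent to $\|x_n\|_2\to0$.

For $E\subset S(N)$ put
$$\rho(E)=\lim_{s\to\infty}\ \sup_{x\in E}d(x;s).$$
The set $E$ is bounded in measure exactly when $\rho(E)=0$. By (2.1), both $\rho(E+F)$ and $\rho(EF)$ are at most $\rho(E)+\rho(F)$. In particular, multiplying $E$ on either side by a fixed invertible element does not change $\rho(E)$.

## 3. Automatic continuity: proof of Theorem C

Let $V$ be a normed space with unit ball $V_1$, and let $T:V\to S(N)$ be additive. Define $r(T)=\rho(T(V_1))$. Since $T$ is $\mathbb Q$-linear, every ball centred at $0$ gives the same number. Hence $T$ is continuous exactly when $r(T)=0$. Moreover,
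$$\sup_{\|x\|\le\varepsilon}d(Tx;s)\ge r(T)\qquad\text{for all }\varepsilon,s>0.\tag{3.1}$$

The first lemma confines the unbounded parts of finitely many values of $T$ to common rows and columns. It is essential that $C$ does not depend on $F$.

**Lemma 3.1.** *Let $r=r(T)$ and $\eta>0$. There is $C>0$ with the following property. For every finite $F\subset V_1$ there are projections $p,q\in N$ of trace at most $r+\eta$ such that*
$$d\big(p^\perp (Ty)q^\perp;C\big)\le6\eta\qquad(y\in F).$$

*Proof.* Choose $K\ge1$ such that $d(Tx;K)\le r+\eta$ whenever $\|x\|\le2$. We show that $C=8K+1$ works.

Given $F$, choose $L\ge3K$ with $d(Ty;L)\le\eta$ for all $y\in F$. By (3.1), choose $x\in V_1$ with $d(Tx;L^2+L)\ge r-\eta$. Write $Tx=w|Tx|$ with $w$ unitary, and set
$$q=1_{(L^2+L,\infty)}(|Tx|),\qquad p=wqw^*.$$
Then $r-\eta\le\tau(q)\le r+\eta$, and
$$d(|Tx|q^\perp;K)=d(Tx;K)-\tau(q)\le2\eta.$$

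Fix $y\in F$ and put $Y=w^*(Ty)1_{[0,L]}(|Ty|)$. Thus $\|Y\|\le L$ and $\operatorname{rk}(w^*Ty-Y)\le\eta$. The operator
$$Z:=|Tx|q+Y=w^*T(x+y)-|Tx|q^\perp-(w^*Ty-Y)$$
satisfies $d(Z;2K)\le r+4\eta$ by (2.1).

Let $Y_{ij}$ be the blocks of $Y$ for the decomposition $1=q+q^\perp$. By a Neumann series, $H=|Tx|q+Y_{11}$ is invertible in $S(qNq)$, with $\|H^{-1}\|\le L^{-2}$. (If $q=0$, read $H^{-1}=0$.) Gaussian elimination gives
$$(1-Y_{21}H^{-1})\,Z\,(1-H^{-1}Y_{12})=H\oplus W,\qquad W=Y_{22}-Y_{21}H^{-1}Y_{12}.$$
The two outer factors have norm at most $2$, and $|H|\ge L^2q$ with $L^2>8K$. Therefore
$$\tau(q)+d(W;8K)=d(H\oplus W;8K)\le r+4\eta,$$
so $d(W;8K)\le5\eta$.

Finally, $\|W-Y_{22}\|\le1$, and $w^*p^\perp(Ty)q^\perp=q^\perp w^*(Ty)q^\perp$ differs from $Y_{22}$ by an operator of rank at most $\eta$. The claim follows from (2.1). ∎

The second lemma says that passing to the commutant of a matrix algebra loses at most a factor $2$, whatever the size of the matrices.

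**Lemma 3.2.** *Let $A$ be a unital Banach algebra, $D\cong M_n(\mathbb C)$ a unital subalgebra, and $B$ the commutant of $D$ in $A$. Every unital ring homomorphism $\Phi:A\to S(N)$ satisfies $r(\Phi)\le2r(\Phi|_B)$.*

*Proof.* Let $e_{ij}$ be matrix units of $D$, and let $f_{ij}=\Phi(e_{ij})$. The positive element $k=\sum_{i,j}f_{ij}^*f_{ij}$ is invertible because $\sum_i f_{ii}=1$. It satisfies $kf_{ij}=f_{ji}^*k$. Conjugating $\Phi$ by $k^{1/2}$ changes neither $r(\Phi)$ nor $r(\Phi|_B)$, so we may assume $f_{ij}^*=f_{ji}$.

Then $N\cong M_n(N_0)$, where $N_0$ is the commutant of the $f_{ij}$ in $N$, and $\Phi(B)\subset S(N_0)$. Fix $\eta>0$. Let $C$ be the constant of Lemma 3.1 for $\Phi|_B:B\to S(N_0)$ and the trace $\tau|_{N_0}$.

Every $x\in A$ equals $\sum e_{ij}x_{ij}$, where $x_{ij}=\sum_l e_{li}xe_{jl}\in B$. There is $\varepsilon>0$ such that $\|x\|\le\varepsilon$ forces $\|x_{ij}\|\le1$ for all $i,j$. For such $x$, let $p,q\in N_0$ be the projections given by Lemma 3.1 for $F=\{x_{ij}\}$. They commute with the $f_{ij}$, so
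$$\Phi(x)=p\Phi(x)+p^\perp\Phi(x)q+\sum_{i,j}f_{ij}\,p^\perp\Phi(x_{ij})q^\perp.$$
Hence
$$d(\Phi(x);n^2C)\le2\big(r(\Phi|_B)+\eta\big)+6n^2\eta.$$
Since $C$ is independent of $x$, the right side bounds $r(\Phi)$. Let $\eta\to0$. ∎

*Proof of Theorem C.* Let $\Phi:A\to S(N)$ be a nonzero ring homomorphism, and let $e=\Phi(1)$. Conjugation by $(e^*e+(1-e)^*(1-e))^{1/2}$ turns the idempotent $e$ into a projection. Passing to the corresponding corner of $N$, we may assume that $\Phi$ is unital.

Suppose that $r(\Phi)=14\varepsilon>0$. Let $D_1,D_2,\dots$ be the commuting copies of $M_2(\mathbb C)$, and let $B_k$ be the commutant of $D_1\cup\dots\cup D_k$ in $A$. These $k$ algebras generate a copy of $M_{2^k}(\mathbb C)$, so Lemma 3.2 gives $r(\Phi|_{B_k})\ge7\varepsilon$.

Let $u_k,v_k$ be the off-diagonal matrix units of $D_k$. Their commutator $c_k=[u_k,v_k]$ satisfies $c_k^2=1$.

We choose $x_k\in B_k$ recursively. Given $x_1,\dots,x_{k-1}$, put $z_k=\sum_{j<k}[u_jx_j,v_k]$. Choose $L_k\ge k$ such that
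$$d(\Phi(a);L_k)\le\varepsilon\qquad\text{for }a\in\{c_k,v_k,z_k\}.$$
By (3.1), choose $x_k\in B_k$ with
$$\|u_kx_k\|\le2^{-k},\qquad d(\Phi(x_k);3L_k^3)>6\varepsilon.\tag{3.2}$$

Let $y=\sum_ju_jx_j\in A$. For $j>k$, both $u_j$ and $x_j$ commute with $v_k$. Hence $[y,v_k]=z_k+c_kx_k$, that is,
$$x_k=c_k(yv_k-v_ky-z_k).$$
For large $k$ we have $d(\Phi(y);L_k)\le\varepsilon$. Applying $\Phi$ to the last identity and using (2.1) gives $d(\Phi(x_k);3L_k^3)\le6\varepsilon$. This contradicts (3.2). ∎

## 4. Medians of unbounded positive operators

Let $P$ be the set of positive invertible elements of $S(N)$. The invertible group of $S(N)$ acts on $P$ by $g\cdot x=gxg^*$. Call $X\subset P$ *tight* if both $X$ and $X^{-1}$ are bounded in measure.

For $x,a\in P$ define the positive contraction
$$R(x,a)=x^{1/2}(x+a)^{-1}x^{1/2}=(1+x^{-1/2}ax^{-1/2})^{-1}\in N.$$
It has four elementary properties.

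**(R1)** $R(x^{-1},a^{-1})=1-R(x,a)$.

**(R2)** $R(g\cdot x,g\cdot a)=wR(x,a)w^*$, where $w=(gxg^*)^{-1/2}gx^{1/2}$ is a unitary independent of $a$.

**(R3)** $\|R(x,a)-R(x,a')\|_2^2\le\operatorname{rk}(a-a')$.

**(R4)** If $X$ is tight and $x_n\to x$ in $P$, then $\sup_{a\in X}\|R(x_n,a)-R(x,a)\|_2\to0$.

The first two are direct computations. For (R3), the difference is a contraction, and by the resolvent identity its rank is at most $\operatorname{rk}(a-a')$. For (R4), the operators $(x_n+a)^{-1}$ and $(x+a)^{-1}$ are dominated by $a^{-1}$, so they range over a bounded set. The resolvent identity and $x_n^{1/2}\to x^{1/2}$ then give convergence in measure, uniformly in $a$. As the differences are contractions, this gives (R4).

The next inequality takes the place of the convexity arguments that are available for integrable operators.

**Lemma 4.1.** *Let $x,a\in P$, $t>0$ and $p=1_{(t,\infty)}(x)$. Then*
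$$\tau(pR(x,a))\ge\tau(pR(t,a)),\qquad\text{where } R(t,a)=t(t+a)^{-1}.$$

*Proof.* Let $y=xp+tp^\perp$. Then $y\ge x$ and $y\ge t$, while $py^{1/2}=px^{1/2}$ and $p^\perp y^{1/2}=t^{1/2}p^\perp$. Since inversion reverses order,
$$pR(y,a)p\le pR(x,a)p,\qquad p^\perp R(y,a)p^\perp\le p^\perp R(t,a)p^\perp.$$

Put $v=y^{1/2}(y+a)^{-1/2}$ and $w=a^{1/2}(y+a)^{-1/2}$. Then $v^*v+w^*w=1$ and $vv^*=R(y,a)$. Therefore
$$\tau(R(y,a))=1-\tau\big(a^{1/2}(y+a)^{-1}a^{1/2}\big)\ge1-\tau\big(a(t+a)^{-1}\big)=\tau(R(t,a)).$$
Combining the three inequalities,
$$\tau(pR(x,a))\ge\tau(R(y,a))-\tau(p^\perp R(y,a))\ge\tau(R(t,a))-\tau(p^\perp R(t,a)).\qquad∎$$

A *mean* on a set $X$ is a state $m$ on $\ell^\infty(X)$. For a norm-bounded function $f:X\to N$, define $\int f\,dm\in N$ by $\varphi(\int f\,dm)=m(\varphi\circ f)$ for $\varphi\in N_*$. This integral is positive and $N$-bimodular, and $\|\int f\,dm\|_2\le\sup_a\|f(a)\|_2$.

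For a mean $m$ on $X\subset P$ and for $x\in P$, put
$$R_m(x)=\int R(x,a)\,dm(a),\qquad \Delta_m(x)=\big\|R_m(x)-\tfrac12\big\|_2.$$
Call $x$ a *median* of $m$ if $\Delta_m(x)=0$. Write $gm$ for the image of $m$ under $a\mapsto g\cdot a$. By (R2),
$$\Delta_{gm}(g\cdot x)=\Delta_m(x).\tag{4.1}$$
By (R1), $\Delta_m(x)$ is also unchanged when $x$ and $m$ are both transported by inversion.

**Proposition 4.2.** *Every mean $m$ on a tight set $X$ has a unique median $b(m)$. Every sequence $(x_n)$ in $P$ with $\Delta_m(x_n)\to0$ converges in measure to $b(m)$. For all $K>0$, with matching signs,*
$$d\big(b(m)^{\pm1};3K\big)\le3\sup_{a\in X}d(a^{\pm1};K).\tag{4.2}$$

*Proof.* **Step 1: an a priori bound.** Let $x\in P$, $p=1_{(3K,\infty)}(x)$ and $\eta=\sup_{a\in X}d(a;K)$. Since $R(3K,a)\ge\frac34 1_{(0,K]}(a)$, Lemma 4.1 gives
$$\tfrac34(\tau(p)-\eta)\le\tau(pR_m(x))\le\tfrac12\tau(p)+\Delta_m(x).$$
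Together with the symmetry under inversion, this yields
$$d(x^{\pm1};3K)\le3\sup_{a\in X}d(a^{\pm1};K)+4\Delta_m(x).$$
So any median satisfies (4.2), and every sequence with $\Delta_m(x_n)\to0$ is tight.

**Step 2: if $\Delta_m(x_n)\to0$ and $\Delta_m(y_n)\to0$, then $x_n-y_n\to0$.** By Step 1, the set
$$X'=\{x_n^{-1/2}ax_n^{-1/2}:n\ge1,\ a\in X\}$$
is tight. Let $m_n=x_n^{-1/2}m$, a mean on $X'$, and let $z_n=x_n^{-1/2}y_nx_n^{-1/2}$. By (4.1), $\Delta_{m_n}(1)\to0$ and $\Delta_{m_n}(z_n)\to0$.

Fix $t>1$ and $\eta>0$. Choose $K>1$ with $\tau(1_{[1/K,K]}(a))\ge1-\eta$ for all $a\in X'$. The function $s\mapsto \frac t{t+s}-\frac1{1+s}$ is positive on $(0,\infty)$. Let $c>0$ be its minimum on $[1/K,K]$, so that
$$R(t,a)-R(1,a)\ge c\,1_{[1/K,K]}(a).$$
With $p_n=1_{(t,\infty)}(z_n)$, Lemma 4.1 gives
$$c(\tau(p_n)-\eta)\le\tau\big(p_n(R_{m_n}(z_n)-R_{m_n}(1))\big)\le\Delta_{m_n}(z_n)+\Delta_{m_n}(1)\longrightarrow0.$$
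As $\eta$ is arbitrary, $d(z_n;t)\to0$. By symmetry under inversion, $d(z_n^{-1};t)\to0$ as well. This holds for every $t>1$, so $z_n\to1$ in measure. Hence $y_n-x_n=x_n^{1/2}(z_n-1)x_n^{1/2}\to0$.

**Step 3: existence.** For $k\ge1$ and $a\in X$, define $a_k=\min(k,\max(a,1/k))$ by functional calculus. The map
$$T_k(x)=\int2(x^{-1}+a_k^{-1})^{-1}\,dm(a)$$
is an order-preserving self-map of $I_k=\{x\in N:1/k\le x\le k\}$. The set $\{x\in I_k:x\le T_k(x)\}$ contains $1/k$, is invariant under $T_k$, and contains the supremum of each of its nonempty chains. By Zorn's lemma it has a maximal element $x_k$, and then $T_k(x_k)=x_k$.

Since $(x^{-1}+a^{-1})^{-1}=x^{1/2}(1-R(x,a))x^{1/2}$, this equation says that $\int R(x_k,a_k)\,dm(a)=\frac12$. By (R3) and tightness,
$$\Delta_m(x_k)^2\le\sup_{a\in X}\operatorname{rk}(a-a_k)\longrightarrow0.$$

Step 2, applied to pairs of subsequences, shows that $(x_k)$ is Cauchy in measure. It is tight, so the identity $x_k^{-1}-x_l^{-1}=x_k^{-1}(x_l-x_k)x_l^{-1}$ shows that $(x_k^{-1})$ is Cauchy too. Thus $x_k$ converges to some $b\in P$, and $\Delta_m(b)=0$ by (R4).

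Step 2 with $y_n=b$ gives both uniqueness and the convergence assertion. ∎

## 5. Unitarization: proof of Theorem B

It suffices to find $b\in P$ with $gbg^*=b$ for all $g\in G$, since then $h=b^{-1/2}$ works. The orbit $X=\{gg^*:g\in G\}$ is tight, because $G=G^{-1}$ is bounded in measure.

**Step 1: if $G$ is countable, it fixes the median of some mean on $X$.**

Replace $N$ by the von Neumann subalgebra generated by the polar parts of the elements $g\in G$ and the spectral projections of their moduli $|g|$. A median computed in this subalgebra is also a median in $N$. We may thus assume that $L^2(N,\tau)$ and $P$ are separable.

Let $\mu$ be a probability measure on $G$ giving positive mass to every element. The map $m\mapsto\sum_g\mu(g)\,gm$ is a weak-$*$ continuous affine self-map of the compact convex set of means on $X$. Let $m$ be a fixed point.

Let $g_1,g_2,\dots$ be independent with law $\mu$. Put $\gamma_n=g_1\cdots g_n$ and $m_n=\gamma_nm$. Since $m=\sum_g\mu(g)\,gm$, for each $x\in P$ the sequence $R_{m_n}(x)$ is a bounded martingale in the Hilbert space $L^2(N,\tau)$. It therefore converges in norm almost surely.

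Fix a sample path with the following two properties, each of which has probability one:

- $R_{m_n}(x)$ converges in $L^2$ for every $x$ in a fixed countable dense subset of $P$;
- every element of $G$ occurs infinitely often among the $g_n$.

By (R4), $R_{m_n}(x)$ then converges for every $x\in P$. If $m_\infty$ is a weak-$*$ cluster point of $(m_n)$, the limit must be $R_{m_\infty}(x)$.

Let $c=b(m_\infty)$ and $y_n=\gamma_n^{-1}\cdot c$. By (4.1),
$$\Delta_m(y_n)=\Delta_{m_n}(c)\longrightarrow\Delta_{m_\infty}(c)=0.$$
Proposition 4.2 gives $y_n\to b(m)$. On the other hand, $y_{n-1}=g_n\cdot y_n$. Given $g\in G$, pass to the limit along those $n$ for which $g_n=g$. This gives $g\cdot b(m)=b(m)$.

**Step 2: arbitrary $G$.**

Let $Y$ be the set of medians of all means on $X$. It is $G$-invariant by (4.1), and tight by (4.2). For each finite $F\subset G$, Step 1 applied to the subgroup generated by $F$ gives a point $b_F\in Y$ fixed by $F$.

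Direct the finite sets $F$ by inclusion. Any weak-$*$ cluster point of the net of point masses at $b_F$ is a $G$-invariant mean on $Y$. By (4.1) and uniqueness, its median is fixed by $G$. ∎

**Remark.** Applying (4.2) twice shows that this similarity satisfies
$$d(h^{\pm1};3s)\le9\sup_{g\in G}d(g;s)\qquad(s>0).$$
In particular, $h$ and $h^{-1}$ are bounded when $G$ is norm-bounded. This recovers the theorem of Vasilescu and Zsidó.

## 6. Proof of Theorem A

From now on $N$ is again an arbitrary finite von Neumann algebra. We first record a similarity theorem valid for every unital $C^*$-algebra.

**Proposition 6.1.** *Let $A$ be a unital $C^*$-algebra. Every norm-to-measure continuous ring homomorphism $\Phi:A\to S(N)$ is similar to a real $*$-homomorphism $A\to N$.*

*Proof.* The elements $\Phi(u)+1-\Phi(1)$, for $u\in A$ unitary, form a group that is bounded in measure. Take $h$ from Theorem B and put $\pi=h\Phi(\cdot)h^{-1}$.

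Taking $u=-1$ shows that the involution $1-2\pi(1)$ is unitary, so $\pi(1)$ is a projection. It follows that $\pi(u)\in N$ and $\pi(u^*)=\pi(u)^*$ for every unitary $u$. Every element of $A$ is a finite sum of unitaries. Thus $\pi$ takes values in $N$ and preserves adjoints, and hence preserves order.

Approximating a real number $t$ by rationals from both sides gives $\pi(t1)=t\pi(1)$. So $\pi$ is real-linear. ∎

**Corollary 6.2.** *A ring homomorphism $\Phi:S(M)\to S(N)$ whose restriction to $M$ is norm-to-measure continuous is similar to a real $*$-homomorphism.*

*Proof.* Choose $h$ for $\Phi|_M$ as in Proposition 6.1, and put $\pi=h\Phi(\cdot)h^{-1}$ on $S(M)$. It is real-linear because $\pi(t1)=t\pi(1)$.

Write $x\in S(M)$ as $ab^{-1}$ with $a,b\in M$ and $b\ge0$. Then $\pi(b^{-1})$ is the inverse of the self-adjoint element $\pi(b)$ in the corner defined by $\pi(1)$, so it is self-adjoint. Hence $\pi(x^*)=\pi(x)^*$. ∎

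Fix orthogonal nonzero central projections $(z_i)_{i\in I}$ in $M$ with sum $1$, such that each $z_iM$ is countably decomposable. The next lemma is elementary. Its continuity argument is that of [Na, Theorem 4.9].

**Lemma 6.3.** *Let $\pi:S(M)\to S(N)$ be a real $*$-homomorphism. Then $\pi$ is continuous if and only if it is normal, if and only if*
$$\sum_i\pi(z_i)=\pi(1).\tag{6.1}$$
*These conditions hold when $I$ is measure-free.*

*Proof.* The map $\pi$ preserves order, so it maps $M$ contractively into $N$.

We first show that $\pi$ is always countably additive on projections. Let $(e_n)$ be orthogonal projections. Put $p_k=\sum_{n\ge k}e_n$ and $x=\sum_n ne_n\in S(M)$. Then $0\le\pi(p_k)\le\pi(x)/k$, so $\pi(p_k)\downarrow0$, as required.

Continuity implies normality, because bounded increasing nets converge in measure to their suprema. Normality implies (6.1).

Assume (6.1). For any orthogonal family of projections $(e_j)$ and any $i$, only countably many $z_ie_j$ are nonzero. Hence $\pi(z_i)\pi(\sum_je_j)=\pi(z_i)\sum_j\pi(e_j)$. Summing over $i$ shows that $\pi$ is completely additive on projections.

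Let $\tau$ be a finite normal trace on $N$. The restriction of $\tau\circ\pi$ to the self-adjoint part of $M$ extends complex-linearly to a positive trace $\sigma$ on $M$. This trace is completely additive, hence normal. If $\|xe\|\le\varepsilon$ and $\sigma(1-e)\le\delta$, then the projection $f=1-\pi(1-e)$ satisfies
$$\|\pi(x)f\|=\|\pi(xe)\|\le\varepsilon,\qquad\tau(1-f)\le\delta.$$
So $\pi$ is continuous.

For the last assertion, let $\tau$ be any finite normal trace on $N$. The formula
$$\nu(J)=\tau\Big(\pi\Big(\sum_{i\in J}z_i\Big)\Big)-\sum_{i\in J}\tau(\pi(z_i))$$
defines a finite countably additive measure on all subsets of $I$ that vanishes on points. If $I$ is measure-free, then $\nu(I)=0$ for every $\tau$, which gives (6.1). ∎

### Proof of part 1

Lemma 6.3 gives (c)⇒(a), and (a)⇒(b) is trivial.

Assume (b). We claim that $\Phi|_M$ is norm-to-measure continuous. To prove the claim, we may assume that $N$ has a faithful normal tracial state. We must show that $r(\Phi|_M)=0$.

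Let $c_0$ be the central projection of the type $\mathrm{II}_1$ part of $M$, and for $n\ge1$ let $c_n$ be that of the type $\mathrm I_n$ part. Theorem C gives $r(\Phi|_{c_0M})=0$.

The norm topology is finer than the measure topology, so (b) gives $r(\Phi|_{Z(M)})=0$. For $n\ge1$, every contraction in $c_nM$ has the form $\sum_{k,l\le n} e_{kl}x_{kl}$, with fixed matrix units $e_{kl}$ and central contractions $x_{kl}$. Hence $r(\Phi|_{c_nM})=0$.

Put $t_n=1-(c_0+\dots+c_n)$. Subadditivity of $\rho$ now gives
$$r(\Phi|_M)\le\operatorname{rk}\Phi(t_n)\qquad\text{for every }n.$$
An idempotent $e\in S(N)$ with range projection $\ell$ satisfies $e\ell=\ell$, so
$$\operatorname{rk}e=d(e\ell;\tfrac12)\le d(e;\tfrac12).$$
Since $t_n\to0$ in measure, (b) gives $\Phi(t_n)\to0$, and so $\operatorname{rk}\Phi(t_n)\to0$. This proves the claim.

By Corollary 6.2, $\Phi$ is similar to a real $*$-homomorphism $\pi$. The finite partial sums of the $z_i$ converge to $1$ in measure, so (b) implies (6.1). By Lemma 6.3, $\pi$ is normal. ∎

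### Proof of part 2

Apply Theorem C to $\Phi|_M$, then Corollary 6.2, and then Lemma 6.3. ∎

### Proof of part 3

Suppose first that $M$ has a summand $M_n(Z)$ with $Z\ne0$ abelian.

If $Z$ has a minimal projection, then $M_n(\mathbb C)$ is a summand of $S(M)$. Project onto it and apply a discontinuous field automorphism of $\mathbb C$ entrywise.

Otherwise, we use the theorem of Ber, Chilin and Sukochev [BCS]: for an abelian von Neumann algebra $Z$ that is not atomic, $S(Z)$ has a nonzero linear derivation $\partial$. It vanishes on the dense span of the projections, so it is discontinuous. Apply $\partial$ entrywise, and compose the projection $S(M)\to M_n(S(Z))$ with
$$x\mapsto\begin{pmatrix}x&\partial x\\0&x\end{pmatrix}\in S(M_{2n}(Z)).$$
This is a discontinuous unital ring homomorphism.

Now suppose that the centre is not measure-free. Then there are orthogonal nonzero central projections $(y_j)_{j\in J}$ and a countably additive probability measure $\nu$ on all subsets of $J$ that vanishes on points. Choose normal tracial states $\tau_j$ on $M$ with $\tau_j(y_j)=1$, and define the tracial state
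$$\varphi(x)=\int\tau_j(x)\,d\nu(j).$$
Let $\pi$ be its GNS representation. The algebra $N=\pi(M)''$ is finite, with a faithful normal trace induced by $\varphi$.

Let $b\in M$ have zero kernel, and put $p_k=1_{[0,1/k]}(b^*b)$. Then $p_k\downarrow0$, so $\varphi(p_k)\to0$ by dominated convergence. Since $\pi(b^*b)\ge k^{-1}(1-\pi(p_k))$, the kernel projection of $\pi(b)$ lies under every $\pi(p_k)$. It is therefore zero, and $\pi(b)$ is invertible in $S(N)$.

The ring $S(M)$ is the Ore localization of $M$ at its non-zero-divisors, which are the elements with zero kernel [Lü, Theorem 8.22]. So $\pi$ extends to a unital ring homomorphism $S(M)\to S(N)$. It sends every $y_j$ to $0$ and $\sum_jy_j$ to $1$, so it is discontinuous. ∎

## 7. Cocycles, derivations and Jordan homomorphisms

**Corollary 7.1.** *Let $\alpha,\beta$ be homomorphisms from a group $\Gamma$ to the unitary group of $N$. Suppose that $c:\Gamma\to S(N)$ has range bounded in measure and satisfies*
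$$c(gg')=\alpha(g)c(g')+c(g)\beta(g').$$
*Then there is $\xi\in S(N)$ with $c(g)=\alpha(g)\xi-\xi\beta(g)$ for all $g$.*

*Proof.* The matrices
$$\theta(g)=\begin{pmatrix}\alpha(g)&c(g)\\0&\beta(g)\end{pmatrix}$$
form a group that is bounded in $S(M_2(N))$. Take $h$ from Theorem B and put $b=h^2$. Then $b\,\theta(g)=\theta(g^{-1})^*b$. The first row of this identity reads
$$b_{11}\alpha(g)=\alpha(g)b_{11},\qquad b_{11}c(g)+b_{12}\beta(g)=\alpha(g)b_{12}.$$
Since $b$ is positive and invertible, $b_{11}$ has zero kernel. Take $\xi=b_{11}^{-1}b_{12}$. ∎

**Corollary 7.2.** *Let $M\subset N$ be a unital inclusion with $M$ of type $\mathrm{II}_1$ and $N$ finite. Every additive map $\partial:M\to S(N)$ satisfying $\partial(xy)=x\partial(y)+\partial(x)y$ has the form $\partial(x)=x\xi-\xi x$ for some $\xi\in S(N)$. The same holds for additive derivations $S(M)\to S(N)$.*

*Proof.* Apply Theorem C to the ring homomorphism
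$$x\mapsto\begin{pmatrix}x&\partial(x)\\0&x\end{pmatrix}.$$
It shows that $\partial$ is bounded in measure on the unitary group of $M$. Corollary 7.1 gives the formula on unitaries, and additivity gives it on $M$. A derivation on $S(M)$ is determined by its restriction to $M$, because every element has the form $ab^{-1}$ with $a,b\in M$. ∎

Corollary 7.1 also contains the theorem of Popa and Vaes. For a continuous derivation $\partial$ into their bimodule $S(M\bar\otimes M^{\rm op})$, take $\alpha(u)=u\otimes(u^*)^{\rm op}$, $\beta=1$ and $c(u)=(1\otimes(u^*)^{\rm op})\partial(u)$. In that bimodule both actions of $M$ are left multiplications, so Corollary 7.2 does not apply to it. Indeed, Huang, Kudaybergenov, Sukochev and Yan [HKSY] construct discontinuous derivations into it for free group factors.

**Corollary 7.3.** *Let $M$ be of type $\mathrm{II}_1$ with measure-free centre. Every additive map $J:S(M)\to S(N)$ with $J(x^2)=J(x)^2$ is continuous and similar to a normal real-linear Jordan $*$-homomorphism.*

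*Proof.* The ring $S(M)$ is a ring of $2\times2$ matrices over a unital $\mathbb Q$-algebra. By Jacobson and Rickart [JR, Theorem 7], a Jordan homomorphism of such a ring is the sum of a homomorphism $\Phi_1$ and an anti-homomorphism $\Phi_2$ whose ranges annihilate each other. Apply Theorem A(2) to the ring homomorphism $(x,y^{\rm op})\mapsto\Phi_1(x)+\Phi_2(y)$ on $S(M\oplus M^{\rm op})$. ∎
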